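\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sfK}{\mathsf K}
\newcommand{\sfD}{\mathsf D}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\Tail}{Tail}

\begin{document}

\title[An elementary proof of gradient estimates]{An elementary proof of gradient estimates\\ for the fractional $p$-Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>1$ and $s\in\big(\frac{p-1}{p},1\big)$. B\"ogelein, Duzaar, Liao and Moring proved that local weak solutions of $(-\Delta_p)^su=f$ satisfy
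\[
 f\in L^{\frac{qp}{p-1}}_{\loc}\quad\Longrightarrow\quad \nabla u\in L^{qp}_{\loc}
\]
for all $q>1$, together with a local estimate. We give a short, self-contained proof of the full result. It rests on a single estimate for second differences and uses no regularity theory for the equation, no comparison problem and no level-set argument.
\end{abstract}

\maketitle

\section{Introduction}

We study the $(s,p)$-Poisson equation
\begin{equation}\label{eq:PDE}
 (-\Delta_p)^su=f\quad\text{in }\Omega
\end{equation}
on a bounded open set $\Omega\subset\R^n$, where
\[
 (-\Delta_p)^su(x):=2\,\mathrm{p.v.}\int_{\R^n}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+sp}}\dd y .
\]
A weak solution is only assumed to have $s$ derivatives in $L^p$, so even the existence of $\nabla u$ has to be proved. The following Calder\'on \& Zygmund type theorem is the main result of B\"ogelein, Duzaar, Liao and Moring \cite{BDLM}. The purpose of this note is to prove it by elementary means. Weak solutions and the tail are defined in \S\,\ref{S:notation}, and $p'=\frac p{p-1}$.

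\begin{theorem}\label{thm:main}
Let $p\in(1,\infty)$, $s\in\big(\frac{p-1}p,1\big)$ and $q>1$. If $u\in W^{s,p}_{\loc}(\Omega)\cap L^{p-1}_{sp}(\R^n)$ is a local weak solution of \eqref{eq:PDE} with $f\in L^{qp'}_{\loc}(\Omega)$, then
\[
 \nabla u\in L^{pq}_{\loc}(\Omega,\R^n),
\]
and every ball $B_{2R}\equiv B_{2R}(x_o)\Subset\Omega$ satisfies
\begin{equation}\label{eq:main}
\begin{aligned}
 \bigg[\fint_{B_R}|\nabla u|^{pq}\dd x\bigg]^{\frac1q}
 &\le c\fint_{B_{2R}}|\nabla u|^p\dd x
 +\frac{c}{R^{(1-s)p}}\bigg[\fint_{B_{2R}}|R^sf|^{qp'}\dd x\bigg]^{\frac1q}\\
 &\quad+\frac c{R^p}\Tail\big(u-(u)_{B_{2R}};B_{2R}\big)^p
\end{aligned}
\end{equation}
with $c=c(n,p,s,q)$.
\end{theorem}

\begin{remark}\label{rem:main}
The proof also covers $q=1$. It first gives \eqref{eq:main} with
\begin{equation}\label{eq:Gagliardo}
 \frac1{R^{(1-s)p}}\fint_{B_{2R}}\int_{B_{2R}}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\dd x\dd y
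\end{equation}
in place of $\fint_{B_{2R}}|\nabla u|^p\dd x$. This is the variant in \cite[Remark 1.2]{BDLM}.
\end{remark}

\subsection{Background on Calder\'on \& Zygmund estimates}
For linear equations, gradient integrability follows from the theory of singular integrals \cite{CZ}. For equations of $p$-Laplace type it is usually obtained by perturbation \cite{Iw,CP,AM}. On suitably chosen balls one compares the solution with a solution of the homogeneous equation, whose regularity is known, and then sums the local information over the level sets of the gradient.

The proof of Theorem~\ref{thm:main} in \cite{BDLM} follows this route, with comparison estimates, a dyadic tail estimate, a stopping time and a Vitali covering. It relies on three substantial regularity results: local boundedness \cite{DKP}, the $W^{1,q}$-theory of the homogeneous equation \cite{BDLMS1,BDLMS2}, and the $W^{1+\alpha,p}$-estimate for \eqref{eq:PDE} from \cite{DKLN}. None of these tools or results is used below.

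\subsection{Gradient regularity for the fractional $p$-Laplacian}
Finite differences were introduced for this operator by Brasco \& Lindgren \cite{BL}. Powers of finite differences serve as test functions in \cite{BLS,GL,BDLMS1,BDLMS2}, where they are applied to bounded solutions of the homogeneous equation. Diening, Kim, Lee and Nowak \cite{DKLN} treated non-differentiable data in the $L^p$-scale and obtained the case $q=1$. Calder\'on \& Zygmund estimates below the gradient level are proved in \cite{DN,SS}.

Since \cite{BDLM}, its authors have found the optimal integrability exponent of $\nabla u$, also in the presence of H\"older continuous coefficients \cite{BDLM2}. For $p>2$, Li \& Zhang \cite{LZ} have proved gradient potential estimates. Both works argue by comparison with the homogeneous equation, using \cite{BDLMS1,BDLMS2} and the $C^{1,\alpha}$-estimate of \cite{GJS}, respectively. We do not recover these finer results.

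\subsection{On the strategy of the proof}
Suppose that $u$ has $\theta\in[s,1]$ derivatives in $L^m$, where $p\le m\le pq$. We subtract the equations for $u(\cdot+h)$ and $u$, and test with the signed $(m-p+1)$-th power of $\tau_hu=u(\cdot+h)-u$, multiplied by a cut-off. The proof then rests on two observations.

First, no cancellation is needed in any error term. The datum $f$, the tail and the whole cut-off error are bounded in absolute value by one function $G\in L^{m/(p-1)}$, and H\"older's inequality disposes of them together. Nothing has to be absorbed, and $u$ need not be bounded. Second, one algebraic inequality, Lemma~\ref{lem:alg}, turns the resulting energy bound into a bound for second differences, for all $p>1$ at once:
\[
 \|\tau_h\tau_hu\|_{L^m}\le c\,|h|^{\theta+\frac{sp-\theta(p-1)}{m+1}} .
\]
Because $sp>p-1$, the gain in the exponent stays positive up to and including $\theta=1$. Finitely many steps therefore lead to $W^{1,m}$. Sobolev's inequality then allows us to start again with a larger $m$, until $m=pq$.

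Several ingredients are borrowed. The test function is that of \cite{BLS}. Raising first the differentiability and then the integrability is the scheme of \cite{BDLMS1,BDLMS2}, and the product rule \eqref{eq:product} appears in \cite[\S\,2.2]{BDLMS2}. The idea of regarding the long-range part of the operator as a right-hand side is taken from \cite[\S\,3]{DKLN}. The lemmas in \S\,\ref{S:differences} are classical. Our contribution is the estimate of \S\,\ref{S:second}, which applies this method to the inhomogeneous equation directly in $L^m$.

\subsection{Structure of the paper}
Notation and elementary inequalities are collected in \S\,\ref{S:prelim}. The equation is used in \S\,\ref{S:second} to estimate second differences, and \S\,\ref{S:proof} contains the iteration.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}\label{S:notation}
Balls without a specified center are centered at the origin, and $(v)_B=\fint_Bv\dd x$. We write $J(t):=|t|^{p-2}t$, with $J(0):=0$, and
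\[
 v_h:=v(\cdot+h),\qquad \tau_hv:=v_h-v,\qquad \delta v(x,y):=v(x)-v(y),\qquad
 \mathrm d\mu:=\frac{\mathrm dx\dd y}{|x-y|^{n+sp}} .
\]
Thus $[v]_{W^{s,p}(B)}^p=\iint_{B\times B}|\delta v|^p\dd\mu$ and $\|v\|_{W^{s,p}(B)}=\|v\|_{L^p(B)}+[v]_{W^{s,p}(B)}$. Double integrals without a domain are taken over $\R^n\times\R^n$. The space $L^{p-1}_{sp}(\R^n)$ consists of the measurable functions $v$ with $\int_{\R^n}|v|^{p-1}(1+|x|)^{-n-sp}\dd x<\infty$, and
\[
 \Tail\big(v;B_R(x_o)\big):=\bigg[R^{sp}\int_{\R^n\setminus B_R(x_o)}\frac{|v(x)|^{p-1}}{|x-x_o|^{n+sp}}\dd x\bigg]^{\frac1{p-1}} .
\]

\begin{definition}\label{def:sol}
Given $f\in L^{p'}_{\loc}(\Omega)$, we call $u\in W^{s,p}_{\loc}(\Omega)\cap L^{p-1}_{sp}(\R^n)$ a \emph{local weak solution} of \eqref{eq:PDE} if
\begin{equation}\label{eq:weak}
 \iint J(\delta u)\,\delta\varphi\dd\mu=\int_\Omega f\varphi\dd x
\end{equation}
for all $\varphi\in W^{s,p}(\Omega)$ with compact support in $\Omega$, extended by zero.
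\end{definition}

\subsection{An algebraic inequality}

\begin{lemma}\label{lem:alg}
Let $m\ge p>1$ and $\Phi(t):=\int_0^t|\lambda|^{m-p}\dd\lambda$. If $a,b,\xi,\zeta\in\R$ satisfy $a-b=\xi-\zeta$, then
\[
 |a-b|^{m+1}\le c(p,m)\,\big(|a|+|b|\big)\big(J(a)-J(b)\big)\big(\Phi(\xi)-\Phi(\zeta)\big).
\]
\end{lemma}

\begin{proof}
By symmetry we may assume $\ell:=a-b>0$. At least half of any interval $I$ of length $\ell$ lies outside $(-\frac\ell4,\frac\ell4)$, so $\int_I|t|^\gamma\dd t\ge\frac\ell2(\frac\ell4)^\gamma$ for $\gamma\ge0$. This gives $\Phi(\xi)-\Phi(\zeta)\ge\frac1c\,\ell^{m-p+1}$. Since $|t|\le|a|+|b|$ on $[b,a]$, it also gives
\[
 \big(|a|+|b|\big)\big(J(a)-J(b)\big)
 =(p-1)\int_b^a\big(|a|+|b|\big)|t|^{p-2}\dd t
 \ge(p-1)\int_b^a|t|^{p-1}\dd t\ge\tfrac1c\,\ell^p .
\]
Multiply the two inequalities.
\end{proof}

\subsection{Finite differences and Sobolev spaces}\label{S:differences}
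For $\theta\in(0,1]$ and $m\in(1,\infty)$ we use the Nikol'skii norm
\[
 \|v\|_{N^{\theta,m}(B_r)}:=\|v\|_{L^m(B_r)}+\sup_{0<|h|<r}|h|^{-\theta}\|\tau_hv\|_{L^m(B_{r-|h|})} .
\]
We take two textbook facts for granted \cite[Chapter 7]{GT}. The first is the characterization of Sobolev functions by difference quotients:
\begin{equation}\label{eq:DQ}
 N^{1,m}(B_r)=W^{1,m}(B_r),\quad\text{with equivalent norms.}
\end{equation}
The second is Sobolev's inequality in the form
\begin{equation}\label{eq:Sob}
 \|v\|_{L^{m^*}(B_r)}\le c\,\|v\|_{W^{1,m}(B_r)},\qquad m^*:=\big(1+\tfrac1n\big)m .
\end{equation}
For $r\in[1,2]$ the constants in both depend only on $n$ and $m$.

\begin{lemma}\label{lem:average}
Let $m>1$, $\rho>0$, $h\ne0$ and $v\in L^m(B_{\rho+|h|})$. Then
\begin{equation}\label{eq:average}
 \int_{B_\rho}|\tau_hv|^m\dd x\le\frac{c(n,m)}{|h|^n}\iint_U|\delta v|^m\dd x\dd y,
\end{equation}
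where $U:=\{(x,y)\in B_{\rho+|h|}\times B_{\rho+|h|}:|x-y|<|h|\}$. In particular,
\begin{equation}\label{eq:start}
 \|v\|_{N^{s,p}(B_2)}\le c(n,p)\,\|v\|_{W^{s,p}(B_2)} .
\end{equation}
\end{lemma}

\begin{proof}
If $x\in B_\rho$ and $y\in B_{|h|/2}(x+\frac h2)$, then both $(x,y)$ and $(x+h,y)$ belong to $U$, and
\[
 |\tau_hv(x)|^m\le2^{m-1}\big(|\delta v(x+h,y)|^m+|\delta v(x,y)|^m\big).
\]
Averaging in $y$ and integrating in $x$ proves \eqref{eq:average}. For \eqref{eq:start}, take $m=p$ and $\rho=2-|h|$, and note that
\begin{equation}\label{eq:kernel}
 |h|^{-n}\dd x\dd y\le|h|^{sp}\dd\mu\quad\text{on }U.\qedhere
\end{equation}
\end{proof}

The next lemma is a local form of Marchaud's inequality; compare \cite[Chapter~V]{Stein}.

\begin{lemma}\label{lem:Marchaud}
Let $\theta,d\in(0,1]$, $\sigma>0$, $m>1$ and $v\in L^m(B_{\rho+2d})$. If
\[
 \|\tau_h\tau_hv\|_{L^m(B_\rho)}\le M|h|^{\theta+\sigma}\quad\text{for }0<|h|\le d,
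\]
then $\|v\|_{N^{\theta,m}(B_\rho)}\le c(\sigma,d)\big(M+\|v\|_{L^m(B_{\rho+2d})}\big)$.
\end{lemma}

\begin{proof}
Increments with $|h|>d$ contribute at most $\frac2d\|v\|_{L^m(B_\rho)}$ to the supremum in the norm. For $0<|h|\le2d$ put $\phi(h):=|h|^{-\theta}\|\tau_hv\|_{L^m(B_\rho)}$. The identity $2\tau_hv=\tau_{2h}v-\tau_h\tau_hv$ and $\theta\le1$ give
\[
 \phi(h)\le\phi(2h)+M|h|^\sigma\quad\text{for }0<|h|\le d .
\]
Iterating until $d<2^j|h|\le2d$, we obtain
\[
 \phi(h)\le\phi(2^jh)+M\sum_{i=0}^{j-1}(2^i|h|)^\sigma
 \le\frac2d\|v\|_{L^m(B_{\rho+2d})}+\frac M{1-2^{-\sigma}} .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Sob}
Let $\kappa:=\frac{n+1}{n+s}>1$, $r\in[1,2]$ and $1<m\le\widetilde m\le\kappa m$. Then
\[
 \|v\|_{N^{s,\widetilde m}(B_r)}\le c(n,s,m)\,\|v\|_{N^{1,m}(B_r)} .
\]
\end{lemma}

\begin{proof}
By H\"older's inequality we may assume $\widetilde m=\kappa m$, that is, $\frac1{\widetilde m}=\frac sm+\frac{1-s}{m^*}$. By \eqref{eq:DQ} and \eqref{eq:Sob}, the norms of $v$ in $L^{m^*}(B_r)$ and $L^{\widetilde m}(B_r)$ are at most $c\,\|v\|_{N^{1,m}(B_r)}$. Hence
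\[
 \|\tau_hv\|_{L^{\widetilde m}(B_{r-|h|})}
 \le\|\tau_hv\|_{L^m(B_{r-|h|})}^s\big(2\|v\|_{L^{m^*}(B_r)}\big)^{1-s}
 \le c\,|h|^s\|v\|_{N^{1,m}(B_r)} .\qedhere
\]
\end{proof}

\section{Estimates for second differences}\label{S:second}

In this section $p>1$, $s\in(\frac{p-1}p,1)$ and $q\ge1$. Moreover, $u$ is a local weak solution of \eqref{eq:PDE} with $f\in L^{qp'}_{\loc}(\Omega)$, and $B_2\Subset\Omega$. We set
\begin{equation}\label{def:D}
 \sfD:=\|f\|_{L^{qp'}(B_2)}^{\frac1{p-1}}+\bigg[\int_{\R^n}\frac{|u(y)|^{p-1}}{(1+|y|)^{n+sp}}\dd y\bigg]^{\frac1{p-1}},
 \qquad
 \sigma:=\frac{sp-(p-1)}{2(pq+1)}>0 .
\end{equation}
We fix
\[
 m\in[p,pq],\qquad\theta\in[s,1],\qquad1\le\rho<r\le2,\qquad d:=\tfrac14(r-\rho),
\]
and assume that
\[
 \sfK:=\|u\|_{N^{\theta,m}(B_r)}+\sfD<\infty .
\]
In particular,
\begin{equation}\label{eq:hyp}
 \|\tau_zu\|_{L^m(B_{r-d})}\le\sfK|z|^\theta\quad\text{for }|z|\le d .
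\end{equation}
The constants $c$ in this section depend only on $n,p,s,q,m$ and $d$.

We begin with the function that will control all error terms.

\begin{lemma}\label{lem:G}
The function
\[
 G(x):=|f(x)|+\int_{\R^n}|\tau_zu(x)|^{p-1}\,\frac{\min\{1,|z|\}}{|z|^{n+sp}}\dd z
\]
satisfies $\|G\|_{L^{m/(p-1)}(B_{r-d})}\le c\,\sfK^{p-1}$.
\end{lemma}

\begin{proof}
The bound for $f$ follows from $1<\frac m{p-1}\le qp'$. We split the integral at $|z|=d$. By Minkowski's integral inequality, \eqref{eq:hyp} and $\theta\ge s$, the part over $B_d$ has norm at most
\[
 \int_{B_d}\frac{\|\tau_zu\|_{L^m(B_{r-d})}^{p-1}}{|z|^{n+sp-1}}\dd z
 \le\sfK^{p-1}\int_{B_d}|z|^{1-s-n}\dd z\le c\,\sfK^{p-1}.
\]
If $x\in B_2$ and $|z|\ge d$, then $1+|x+z|\le(1+\frac3d)|z|$. The remaining part is therefore bounded pointwise by $c\,|u(x)|^{p-1}+c\,\sfD^{p-1}$, whose norm is at most $c\,\sfK^{p-1}$.
\end{proof}

\begin{lemma}[Energy estimate]\label{lem:energy}
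Let $0<|h|\le d$ and $w:=\tau_hu$. With $\Phi$ as in Lemma~\ref{lem:alg}, put
\[
 E(x,y):=\big(J(\delta u_h(x,y))-J(\delta u(x,y))\big)\big(\Phi(w(x))-\Phi(w(y))\big).
\]
Then $E\ge0$ and
\[
 \iint_{B_{\rho+d}\times B_{\rho+d}}E\dd\mu\le c\,\sfK^m|h|^{\theta(m-p+1)} .
\]
\end{lemma}

\begin{proof}
Write $B:=B_{\rho+2d}=B_{r-2d}$. Choose $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$, $\eta=1$ on $B_{\rho+d}$ and $|\nabla\eta|\le\frac2d$. Then $|\delta\eta(x,y)|\le\frac2d\min\{1,|x-y|\}$. For $k\in\mathbb N$ let
\[
 \Phi_k(t):=\int_0^t\min\{|\lambda|,k\}^{m-p}\dd\lambda,
\]
and define $\psi:=\Phi_k(w)$ in $B$ and $\psi:=0$ elsewhere. Since $\Phi_k$ is Lipschitz and $u,u_h\in W^{s,p}(B)$, we have $\psi\in W^{s,p}(B)$. Moreover, $|\psi|\le|w|^{m-p+1}$.

Both $\eta^2\psi$ and its translate $(\eta^2\psi)(\cdot-h)$ are admissible in \eqref{eq:weak}. After a change of variables we obtain
\begin{equation}\label{eq:tested}
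 \iint J(\delta u_e)\,\delta(\eta^2\psi)\dd\mu=\int_Bf_e\,\eta^2\psi\dd x\qquad\text{for }e\in\{0,h\}.
\end{equation}
We insert the product rule
\begin{equation}\label{eq:product}
 \delta(\eta^2\psi)=\eta(x)\eta(y)\,\delta\psi+\big(\eta(x)\psi(x)+\eta(y)\psi(y)\big)\,\delta\eta .
\end{equation}
The first summand gives an absolutely convergent integral, because $u_e,\psi\in W^{s,p}(B)$. We move the second summand to the right-hand side of \eqref{eq:tested} and take absolute values. By the symmetry of $\mu$ and the definition of $G$,
\begin{align*}
 &\bigg|\iint_{B\times B}\eta(x)\eta(y)\,J(\delta u_e)\,\delta\psi\dd\mu\bigg|\\
 &\qquad\le\int_B|f_e||\psi|\dd x+2\iint|\delta u_e|^{p-1}\,|\delta\eta|\,|\psi(x)|\dd\mu\\
 &\qquad\le\frac4d\int_BG(x+e)\,|w(x)|^{m-p+1}\dd x\\
 &\qquad\le\frac4d\,\|G\|_{L^{m/(p-1)}(B_{r-d})}\|w\|_{L^m(B)}^{m-p+1}
 \le c\,\sfK^m|h|^{\theta(m-p+1)} .
\end{align*}
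In the last line we used H\"older's inequality, Lemma~\ref{lem:G} and \eqref{eq:hyp}. Taking the difference of the integrals for $e=h$ and $e=0$ yields
\[
 \iint_{B\times B}\eta(x)\eta(y)\big(J(\delta u_h)-J(\delta u)\big)\big(\Phi_k(w(x))-\Phi_k(w(y))\big)\dd\mu
 \le c\,\sfK^m|h|^{\theta(m-p+1)} .
\]
Since $\delta u_h-\delta u=\delta w$, both differences in the integrand have the sign of $\delta w$. Hence the integrand is non-negative, and it increases to $\eta(x)\eta(y)E(x,y)$ as $k\to\infty$. Monotone convergence finishes the proof.
\end{proof}

\begin{proposition}[Gain of differentiability]\label{prop:gain}
For $0<|h|\le d$ we have
\begin{equation}\label{eq:second}
 \|\tau_h\tau_hu\|_{L^m(B_\rho)}\le c\,\sfK|h|^{\theta+2\sigma}.
\end{equation}
Consequently, with $\widetilde\theta:=\min\{\theta+\sigma,1\}$,
\begin{equation}\label{eq:gain}
 \|u\|_{N^{\widetilde\theta,m}(B_\rho)}\le c\,\big(\|u\|_{N^{\theta,m}(B_r)}+\sfD\big).
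\end{equation}
\end{proposition}

\begin{proof}
Let $w$ and $E$ be as in Lemma~\ref{lem:energy}, let $U\subset B_{\rho+d}\times B_{\rho+d}$ be the set from Lemma~\ref{lem:average}, and put $S:=|\delta u_h|+|\delta u|$. Lemma~\ref{lem:alg} with $(a,b,\xi,\zeta)=(\delta u_h,\delta u,w(x),w(y))$ gives $|\delta w|^{m+1}\le c\,SE$. By \eqref{eq:average} and H\"older's inequality,
\[
 \|\tau_hw\|_{L^m(B_\rho)}^m
 \le\frac c{|h|^n}\iint_U(SE)^{\frac m{m+1}}\dd x\dd y
 \le c\,\mathbf I^{\frac m{m+1}}\,\mathbf{II}^{\frac1{m+1}},
\]
where
\[
 \mathbf I:=\frac1{|h|^n}\iint_UE\dd x\dd y,\qquad
 \mathbf{II}:=\frac1{|h|^n}\iint_US^m\dd x\dd y .
\]
From \eqref{eq:kernel} and Lemma~\ref{lem:energy} we get
\[
 \mathbf I\le c\,\sfK^m|h|^{sp+\theta(m-p+1)} .
\]
Substituting $y=x+z$ and using \eqref{eq:hyp}, we get
\[
 \mathbf{II}\le\frac c{|h|^n}\int_{B_{|h|}}\|\tau_zu\|_{L^m(B_{\rho+2d})}^m\dd z\le c\,\sfK^m|h|^{\theta m}.
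\]
Together these bounds give
\[
 \|\tau_h\tau_hu\|_{L^m(B_\rho)}
 \le c\,\sfK|h|^{\frac{sp+\theta(m-p+2)}{m+1}}
 =c\,\sfK|h|^{\theta+\frac{sp-\theta(p-1)}{m+1}} .
\]
Since $\theta\le1$, $m\le pq$ and $|h|\le1$, this implies \eqref{eq:second}. Finally, $\theta+2\sigma\ge\widetilde\theta+\sigma$, so \eqref{eq:gain} follows from Lemma~\ref{lem:Marchaud}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{S:proof}

We allow $q\ge1$. In \S\,\ref{S:diff} and \S\,\ref{S:int} we assume $B_2\Subset\Omega$ and keep the notation \eqref{def:D}.

\subsection{Raising the differentiability}\label{S:diff}
Let $m\in[p,pq]$ and $1\le\rho<r\le2$, and suppose that $u\in N^{s,m}(B_r)$. Divide $[\rho,r]$ into $\lceil\frac{1-s}\sigma\rceil$ intervals of equal length. We apply \eqref{eq:gain} once on each interval, starting from the radius $r$ and $\theta=s$. Each application raises $\theta$ to $\min\{\theta+\sigma,1\}$, so we arrive at
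\begin{equation}\label{eq:s-to-1}
 \|u\|_{N^{1,m}(B_\rho)}\le c\,\big(\|u\|_{N^{s,m}(B_r)}+\sfD\big),
\end{equation}
with $c=c(n,p,s,q,m,r-\rho)$.

\subsection{Raising the integrability}\label{S:int}
Let $m_j:=\min\{\kappa^jp,pq\}$, with $\kappa$ from Lemma~\ref{lem:Sob}. Let $L\ge0$ be the first index with $m_L=pq$, and set $r_j:=2-\frac j{L+1}$ for $0\le j\le L+1$. All these numbers depend only on $n,p,s,q$, and so do the constants from now on. For $0\le j<L$, Lemma~\ref{lem:Sob} and \eqref{eq:s-to-1} give
\[
 \|u\|_{N^{s,m_{j+1}}(B_{r_{j+1}})}\le c\,\|u\|_{N^{1,m_j}(B_{r_{j+1}})}
 \le c\,\big(\|u\|_{N^{s,m_j}(B_{r_j})}+\sfD\big).
\]
For $j=0$ the right-hand side is finite by \eqref{eq:start}, and by induction it is finite for every $j$. We chain these inequalities and apply \eqref{eq:s-to-1} once more, with $m=pq$, $r=r_L$ and $\rho=r_{L+1}=1$. In view of \eqref{eq:DQ} and \eqref{eq:start}, we conclude that $u\in W^{1,pq}(B_1)$ and
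\begin{equation}\label{eq:unit}
 \|\nabla u\|_{L^{pq}(B_1)}\le c\,\big(\|u\|_{W^{s,p}(B_2)}+\sfD\big).
\end{equation}

\subsection{Rescaling}
Now let $B_{2R}(x_o)\Subset\Omega$ be arbitrary, and define
\[
 \tilde u(x):=u(x_o+Rx)-(u)_{B_{2R}(x_o)},\qquad\tilde f(x):=R^{sp}f(x_o+Rx).
\]
By a change of variables in \eqref{eq:weak}, $\tilde u$ is a local weak solution with right-hand side $\tilde f$ in $R^{-1}(\Omega-x_o)\Supset B_2$. Since $(\tilde u)_{B_2}=0$, Jensen's inequality gives $\|\tilde u\|_{L^p(B_2)}\le c\,[\tilde u]_{W^{s,p}(B_2)}$. Moreover,
\[
 \int_{\R^n}\frac{|\tilde u(y)|^{p-1}}{(1+|y|)^{n+sp}}\dd y
 \le c\,\|\tilde u\|_{L^p(B_2)}^{p-1}+\Tail(\tilde u;B_2)^{p-1}.
\]
Thus \eqref{eq:unit} for $\tilde u$ implies
\begin{equation}\label{eq:unit2}
 \|\nabla\tilde u\|_{L^{pq}(B_1)}^p
 \le c\,\Big([\tilde u]_{W^{s,p}(B_2)}^p+\|\tilde f\|_{L^{qp'}(B_2)}^{p'}+\Tail(\tilde u;B_2)^p\Big).
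\end{equation}
We divide by $R^p$ and return to the original variables, using
\begin{gather*}
 \nabla\tilde u=R\,\nabla u(x_o+R\,\cdot),\qquad
 [\tilde u]_{W^{s,p}(B_2)}^p=R^{sp-n}[u]_{W^{s,p}(B_{2R}(x_o))}^p,\\
 |\tilde f|^{p'}=R^{sp}\,|R^sf(x_o+R\,\cdot)|^{p'},\qquad
 \Tail(\tilde u;B_2)=\Tail\big(u-(u)_{B_{2R}(x_o)};B_{2R}(x_o)\big).
\end{gather*}
The result is \eqref{eq:main} with \eqref{eq:Gagliardo} in place of $\fint_{B_{2R}}|\nabla u|^p\dd x$, as claimed in Remark~\ref{rem:main}. Since the ball was arbitrary, $u\in W^{1,pq}_{\loc}(\Omega)$.

In particular, $\tilde u\in W^{1,p}(B_2)$. Integrating $\nabla\tilde u$ along segments in the convex set $B_2$, we find
\[
 [\tilde u]_{W^{s,p}(B_2)}^p
 =\int_{B_4}\int_{B_2\cap(B_2-z)}\frac{|\tau_z\tilde u|^p}{|z|^{n+sp}}\dd x\dd z
 \le\|\nabla\tilde u\|_{L^p(B_2)}^p\int_{B_4}|z|^{(1-s)p-n}\dd z .
\]
The last integral is finite. Inserting this bound in \eqref{eq:unit2} and scaling back as before gives \eqref{eq:main}. \qed

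\end{document}
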